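\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\prob}{\mathbb{P}}

\title{On separation profiles and the Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benjamini, Schramm and Tim\'ar \cite{BST} asked whether a graph with spectral radius less than $1$ must carry a non-constant bounded harmonic function, provided that its finite subgraphs have small enough separators. We show that no unbounded condition on the separation profile is sufficient. There are graphs of maximum degree $4$, with spectral radius less than $1$ and with arbitrarily slowly growing separation profile, on which every positive harmonic function and every harmonic function of subexponential growth is constant. These graphs have Lipschitz dimension $1$, and their spectral radius can be made arbitrarily small by raising the degree. In the other direction, we show that a Liouville graph of bounded degree with spectral radius less than $1$ contains every finite graph as an arbitrarily fat minor.
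\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The separation profile of Benjamini, Schramm and Tim\'ar \cite{BST} measures how hard it is to cut the finite subgraphs of an infinite graph in half. The paper \cite{BST} asks whether a small separation profile, together with non-amenability, forces the existence of bounded harmonic functions. We answer that question here. We first recall the notions involved and what was known, and then state our results.

\subsection{The Liouville property and separation}
Let $G$ be an infinite, connected graph of bounded degree. A function on the vertices of $G$ is \emph{harmonic} if its value at each vertex is the average of its values at the neighbors. The graph is \emph{Liouville} if all bounded harmonic functions are constant. We write $\rho(G)$ for the spectral radius of simple random walk on $G$. The condition $\rho(G)<1$ is equivalent to non-amenability; see \cite{Woess}.

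\begin{definition}[Benjamini--Schramm--Tim\'ar \cite{BST}]\label{def:sep}
For a finite graph $F$ with $n$ vertices, $\cut(F)$ is the least size of a set of vertices whose removal leaves no component with more than $n/2$ vertices. The \emph{separation profile} of $G$ is
$$ \sep_G(n)=\max\{\cut(F): F \text{ is a subgraph of } G \text{ with at most } n \text{ vertices}\}.$$
\end{definition}

Trees have bounded separation profile, and planar graphs satisfy $\sep_G(n)=O(\sqrt n)$ by the Lipton--Tarjan theorem.

\begin{question}[\cite{BST}, Question 1.2]\label{q:BST}
Is there a separation condition which, together with $\rho(G)<1$, guarantees that $G$ is not Liouville?
\end{question}

\subsection{Earlier results}
Benjamini and Schramm \cite{BS} proved that transient planar graphs of bounded degree are not Liouville. Kalai asked in 1994 whether planarity could be weakened to the bound $\sep_G(n)=O(\sqrt n)$. It cannot: the product of a comb with $\mathbb Z$ is a counterexample (see \cite{BS} and \cite[Section 1]{BST}). That graph is amenable, and Question \ref{q:BST} asks whether the stronger hypothesis $\rho(G)<1$ repairs the statement.

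Several hypotheses are known to make a non-amenable graph non-Liouville. Vertex-transitivity is a classical one. Gromov hyperbolicity is another, by work of Ancona \cite{Ancona}. Planarity suffices even with no bound on the degrees, by a theorem of Carmesin and Georgakopoulos \cite{CG}. Finally, it is observed in \cite{BST} that a bounded separation profile suffices, and Question \ref{q:BST} is posed there with weaker bounds in mind.

Some hypothesis is needed. Benjamini and Kozma \cite{BK} obtained a non-amenable Liouville graph by placing an expander on each level of the binary tree. Because it contains expanders, their graph has linear separation along a sequence of values of $n$. This left open the whole range between bounded and linear profiles, including Kalai's bound $\sqrt n$.

\subsection{Statement of results}
Our main result closes this gap.

\begin{theorem}\label{thm:main}
Let $\varphi\colon\NN\to\NN$ be non-decreasing and unbounded, and let $b\geq 2$ be a power of $2$. There is an infinite connected graph $G$ of maximum degree $b+2$, with a base vertex $o$, that has the following properties.
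\begin{enumerate}[(i)]
\item $\rho(G)\leq (2\sqrt b+1)/(b+2)<1$.
\item Every non-negative harmonic function on $G$ is constant. So is every harmonic function $h$ that satisfies $|h(x)|\leq Cc^{\,d(o,x)}$ for some $C>0$ and $1\leq c<1+2/b$. In particular, $G$ is Liouville.
\item $\sep_G(n)\leq\max\{4,\varphi(n)\}$ for all $n$.
\item $G$ has Lipschitz dimension $1$ and Nagata dimension $1$.
\end{enumerate}
\end{theorem}

Taking $b=2$ gives a graph of maximum degree $4$, and Remark \ref{rmk:cubic} lowers the degree to $3$. Taking $b$ large shows that it does not help to assume a smaller spectral radius. By (ii), it also does not help to ask only for harmonic functions that are positive or that grow slowly.

Like \cite{BK}, we add edges within the levels of a tree. Our edges, however, only form a perfect matching on each level, which changes a single letter of the word labeling a vertex. The same letter is used throughout a long block of levels, so a small subgraph is affected by very few letters. On the other hand, every letter is used in infinitely many blocks, so a random walk eventually forgets all of them.

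Our second result gives a condition on finite subgraphs that does work. It concerns minors rather than the sizes of separators. (Fat minors are defined in Section \ref{sec:notation}.)

\begin{theorem}\label{thm:minor}
Let $G$ be a connected Liouville graph of bounded degree with $\rho(G)<1$. Then every finite graph is a $K$-fat minor of $G$, for every $K\in\NN$.
\end{theorem}

The proof builds the minor out of random walk paths. The idea of setting non-intersecting random walks against planarity is due to Benjamini, Curien and Georgakopoulos \cite{BCG}.

Theorem \ref{thm:minor} recovers the positive result of \cite{BST} for bounded profiles. We therefore have a complete answer to Question \ref{q:BST}.

\begin{corollary}\label{cor:answer}
Let $\varphi\colon\NN\to\NN$ be non-decreasing, with $\varphi\geq 4$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every connected graph $G$ of bounded degree with $\rho(G)<1$ and $\sep_G\leq\varphi$ has a non-constant bounded harmonic function.
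\item $\varphi$ is bounded.
\end{enumerate}
\end{corollary}

Section \ref{sec:notation} fixes notation. The graphs of Theorem \ref{thm:main} are constructed in Section \ref{sec:construction}. We study their harmonic functions in Section \ref{sec:harmonic}, and their separation and dimension in Section \ref{sec:separation}. Theorem \ref{thm:minor} and Corollary \ref{cor:answer} are proved in Section \ref{sec:minors}.

\subsection{Remarks on the formulation}
We read ``separation condition'' in Question \ref{q:BST} as an upper bound on $\sep_G$, as the discussion in \cite{BST} does. Separation profiles are usually compared only up to constant factors, and the literature contains small variants of Definition \ref{def:sep}. Since $\varphi$ is arbitrary in Theorem \ref{thm:main}, these conventions do not affect the answer. We in fact bound the treewidth of all finite subgraphs, and of all balls, in the same way; see Corollary \ref{cor:sep}.

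\section{Notation and definitions}\label{sec:notation}

\subsection{Graphs and random walks}
We write $\NN=\{1,2,\dots\}$. Graphs are simple, and a connected graph is regarded as a metric space by giving its vertex set the path metric $d$. The transition operator of simple random walk is
$$ Pf(x)=\frac{1}{\deg x}\sum_{y\sim x}f(y).$$
Thus $h$ is harmonic if and only if $Ph=h$. The operator $P$ is self-adjoint on the space $\ell^2(\deg)$ with norm $\|f\|^2=\sum_x \deg(x) f(x)^2$. Its norm is the spectral radius $\rho(G)$.

\subsection{Tree-partitions}
A \emph{tree-partition} of a graph $F$ is a map $\pi$ from the vertices of $F$ to the vertices of a tree, such that adjacent vertices have equal or adjacent images. Its \emph{width} is the largest size of a fiber. A graph with a tree-partition of width $w$ has treewidth less than $2w$: root the tree, and use as bags the unions of a fiber with the fiber of its parent.

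\begin{lemma}\label{lem:centroid}
If a finite graph $F$ has a tree-partition of width $w$, then $\cut(F)\leq w$.
\end{lemma}
\begin{proof}
Let $F$ have $n$ vertices. We may assume that the tree is finite. Give each of its vertices $t$ the weight $|\pi^{-1}(t)|$. Orient an edge of the tree toward the side of weight more than $n/2$, if there is such a side. Some vertex $t$ has no outgoing edge, and then each component of the complement of $t$ has weight at most $n/2$. Every component of $F\setminus\pi^{-1}(t)$ is mapped into one of these components.
\end{proof}

\subsection{Fat minors}
The following notion is discussed in detail by Georgakopoulos and Papasoglu \cite{GP}.

\begin{definition}\label{def:fat}
A finite graph $H$ is a \emph{$K$-fat minor} of $G$ if $G$ contains a connected set $A_v$ for each vertex $v$ of $H$, and a path $P_e$ for each edge $e$ of $H$, such that
\begin{itemize}
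\item if $e=vw$, then $P_e$ runs from $A_v$ to $A_w$ and meets these two sets only at its endpoints, and
\item any two of the sets $A_v$, $P_e$ are at distance at least $K$, except for the pairs $A_v,P_e$ with $v\in e$.
\end{itemize}
\end{definition}

A $K$-fat minor with $K\geq1$ is in particular a minor.

\subsection{Lipschitz and Nagata dimension}
Two points of a subset $E$ of a metric space lie in the same \emph{$r$-component} of $E$ if they are joined by a finite sequence in $E$ whose steps have length at most $r$. Following Cheeger and Kleiner \cite{CK}, a Lipschitz map $f\colon X\to\RR^k$ is called \emph{Lipschitz light} if there is $C>0$ with the following property: whenever $W\subseteq\RR^k$ has diameter at most $r$, each $r$-component of $f^{-1}(W)$ has diameter at most $Cr$. The least $k$ for which such a map exists is the \emph{Lipschitz dimension} of $X$.

For the Nagata dimension we refer to \cite{LS}. We need only two facts about it. It is at most the Lipschitz dimension, for every metric space; this is a result of David \cite[Corollary 3.5]{David}. It is also positive for every unbounded connected graph, directly from the definition.

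\section{Construction of the graphs}\label{sec:construction}

Fix $\varphi$ and $b=2^s$ as in Theorem \ref{thm:main}.

\subsection{The underlying tree}
For $m\geq0$, let $V_m=\{0,1\}^{sm}$, and let $V=\bigcup_m V_m$. We call $V_m$ the $m$th \emph{level}, and write $|x|=m$ for $x\in V_m$. The root $o$ is the empty word. The \emph{children} of $x\in V_m$ are the $b$ words in $V_{m+1}$ that begin with $x$. Joining each word to its children defines a rooted tree $T$.

For $i\in\NN$, let $\sigma_i\colon V\to V$ change the $i$th letter of every word that has at least $i$ letters, and fix all shorter words. The maps $\sigma_i$ are commuting involutions, and each is an automorphism of the rooted tree $T$.

\subsection{Blocks and rungs}
Since $\varphi$ is unbounded, we can choose integers $0=m_0<m_1<m_2<\cdots$ such that, for all $j\geq1$,
\begin{equation}\label{eq:fast}
m_j\geq (j+1)\,m_{j-1}
\end{equation}
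and
\begin{equation}\label{eq:long}
\varphi(m_j-m_{j-1})\geq 2^{j+1}.
\end{equation}
The $j$th \emph{block} is the set of integers
$$ B_j=\{m_{j-1}+1,\dots,m_j\}.$$
Let $(i_j)_{j\geq1}$ be the sequence $1,\ 1,2,\ 1,2,3,\ \dots$. Then $i_j\leq j$, and every positive integer occurs infinitely often.

\begin{definition}
The graph $G$ is obtained from $T$ by joining $x$ to $\sigma_{i_j}(x)$ whenever $|x|\in B_j$. We call such an edge a \emph{rung of type $i_j$}.
\end{definition}

If $m\in B_j$, then $i_j\leq j\leq m\leq sm$. Hence $\sigma_{i_j}$ has no fixed point on $V_m$, and the rungs form a perfect matching of $V_m$. The root therefore has degree $b$, and every other vertex has degree $b+2$. An edge changes the level by at most $1$, so $d(o,x)=|x|$.

\subsection{The spectral radius}

\begin{proposition}\label{prop:rho}
We have $\rho(G)\leq (2\sqrt b+1)/(b+2)<1$.
\end{proposition}
\begin{proof}
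Let $f$ be finitely supported. If $y$ is a child of $x$, we use the inequality
$$2|f(x)f(y)|\leq b^{-1/2}f(x)^2+b^{1/2}f(y)^2.$$
If $xy$ is a rung, we use $2|f(x)f(y)|\leq f(x)^2+f(y)^2$. Summing over all edges gives
$$ |\langle Pf,f\rangle|\leq \sqrt b\, f(o)^2+(2\sqrt b+1)\sum_{x\neq o}f(x)^2\leq\frac{2\sqrt b+1}{b+2}\,\|f\|^2 .$$
The last step uses $\sqrt b/b\leq(2\sqrt b+1)/(b+2)$, which holds for $b\geq 2$. Finally, $b+2-(2\sqrt b+1)=(\sqrt b-1)^2>0$.
\end{proof}

\section{Harmonic functions}\label{sec:harmonic}

Let $h$ be a harmonic function on $G$, and put
$$ M_m=\frac{1}{|V_m|}\sum_{x\in V_m}|h(x)|.$$
We expand $h$ on each level in the characters of the group $\{0,1\}^{sm}$. Each coefficient satisfies a three-term recurrence in $m$. We start with the mean.

\begin{lemma}\label{lem:mean}
The mean of $h$ over $V_m$ equals $h(o)$ for every $m$.
\end{lemma}
\begin{proof}
Call this mean $a_m$. Harmonicity at the root says that $a_1=a_0$. For $m\geq1$, averaging the equation $Ph=h$ over $V_m$ gives
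$$(b+2)a_m=a_{m-1}+ba_{m+1}+a_m.$$
Thus $b(a_{m+1}-a_m)=a_m-a_{m-1}$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:growth}
If $h$ is not constant, then
$$\limsup_{m\to\infty}M_m^{1/m}\geq 1+\frac2b.$$
\end{proposition}
\begin{proof}
Let $S\subseteq\NN$ be finite and non-empty, and let $\mu\geq1$ be the least integer with $s\mu\geq\max S$. For $m\geq\mu$ and $x\in V_m$, set
$$\chi_S(x)=(-1)^{\sum_{i\in S}x_i}\qquad\text{and}\qquad a_m=\frac1{|V_m|}\sum_{x\in V_m}h(x)\chi_S(x).$$
We also set $a_{\mu-1}=0$. Note that $|a_m|\leq M_m$.

Fix $m\geq\mu$, say $m\in B_j$. Writing $x'$ for the parent of $x\in V_m$, we have
\begin{equation}\label{eq:harmonic}
(b+2)h(x)=h(x')+\sum_{y\text{ child of }x}h(y)+h(\sigma_{i_j}x).
\end{equation}
Multiply \eqref{eq:harmonic} by $\chi_S(x)$ and average over $V_m$. The three terms on the right contribute as follows.
\begin{itemize}
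\item The first contributes $a_{m-1}$. If $m>\mu$, this is because $\chi_S(x)=\chi_S(x')$. If $m=\mu$, it is because $\chi_S$ sums to zero over the children of each vertex of $V_{\mu-1}$.
\item The second contributes $ba_{m+1}$, since $\chi_S$ takes the same value at $x$ and at its children.
\item The third contributes $\varepsilon_ma_m$, where $\varepsilon_m=-1$ if $i_j\in S$ and $\varepsilon_m=1$ otherwise.
\end{itemize}
After rearranging, we obtain
\begin{equation}\label{eq:recurrence}
b(a_{m+1}-a_m)=(a_m-a_{m-1})+(1-\varepsilon_m)a_m\qquad\text{for all } m\geq\mu.
\end{equation}
In particular, if $a_\mu=0$, then $a_m=0$ for all $m\geq\mu$.

Suppose that this happened for every $S$. The functions $\chi_S$ with $\emptyset\neq S\subseteq\{1,\dots,sm\}$ span the functions of mean zero on $V_m$. So $h$ would be constant on each level, and hence constant by Lemma \ref{lem:mean}. We may therefore fix $S$ with $a_\mu\neq0$. Replacing $h$ by $-h$ if necessary, we assume that $a_\mu>0$.

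By \eqref{eq:recurrence} and induction, the sequence $(a_m)_{m\geq\mu}$ is positive and increasing. It then follows from \eqref{eq:recurrence} that
$$ a_{m+1}\geq\Big(1+\frac2b\Big)a_m\qquad\text{whenever }\varepsilon_m=-1.$$
There are infinitely many $j$ with $i_j\in S$ and $m_{j-1}\geq\mu$. For each of them, $\varepsilon_m=-1$ throughout $B_j$, and so
$$ M_{m_j+1}\geq a_{m_j+1}\geq\Big(1+\frac2b\Big)^{m_j-m_{j-1}}a_\mu .$$
By \eqref{eq:fast}, $(m_j-m_{j-1})/(m_j+1)\to1$. This proves the proposition.
\end{proof}

\begin{corollary}\label{cor:liouville}
The function $h$ is constant if $h\geq0$, or if $|h(x)|\leq Cc^{|x|}$ for some $C>0$ and $1\leq c<1+2/b$.
\end{corollary}
\begin{proof}
In the first case, $M_m=h(o)$ for all $m$ by Lemma \ref{lem:mean}. In the second, $M_m\leq Cc^m$. In either case, Proposition \ref{prop:growth} shows that $h$ is constant.
\end{proof}

\section{Separation and dimension}\label{sec:separation}

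Both results of this section come from the fact that a short range of levels contains few types of rungs.

\subsection{Separation}

\begin{proposition}\label{prop:partition}
Let $F$ be a connected subgraph of $G$ that meets at most $n$ levels. Then $F$ has a tree-partition of width at most $\max\{4,\varphi(n)\}$.
\end{proposition}
\begin{proof}
Let $I$ be the set of types of the rungs in $F$, and let $q=|I|$. The group $\Gamma$ generated by $\{\sigma_i:i\in I\}$ acts on the rooted tree $T$, with orbits of size at most $2^q$. The parents of the vertices in an orbit other than $\{o\}$ form a single orbit. Hence the quotient $T/\Gamma$ is again a rooted tree. The quotient map sends each edge of $T$ to an edge, and it collapses each rung of $F$ to a vertex. It is therefore a tree-partition of $F$ of width at most $2^q$.

If $q\leq2$, we are done. Suppose that $q\geq3$. Then $F$ has rungs in at least $q$ different blocks. Let $B_k$ be the last of these, so that $k\geq q$. Since $q\geq 3$, the graph $F$ also meets a level in some block $B_j$ with $j\leq k-2$. Being connected, it meets every level in $B_{k-1}$. Thus $n\geq m_{k-1}-m_{k-2}$, and \eqref{eq:long} gives
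$$ 2^q\leq2^k\leq\varphi(m_{k-1}-m_{k-2})\leq\varphi(n).\qedhere$$
\end{proof}

\begin{corollary}\label{cor:sep}
Every subgraph $F$ of $G$ with at most $n$ vertices satisfies $\cut(F)\leq\max\{4,\varphi(n)\}$, and has treewidth less than $2\max\{4,\varphi(n)\}$. Every ball of integer radius $r$ in $G$ has treewidth less than $2\max\{4,\varphi(2r+1)\}$.
\end{corollary}
\begin{proof}
Each component of $F$ meets at most $n$ levels. Apply Proposition \ref{prop:partition} to each component, and join the resulting trees by edges to form a single tree. This gives a tree-partition of $F$ of width at most $\max\{4,\varphi(n)\}$, and Lemma \ref{lem:centroid} applies. A ball of radius $r$ is connected and meets at most $2r+1$ levels.
\end{proof}

\subsection{Lipschitz dimension}

\begin{proposition}\label{prop:light}
The level function $x\mapsto|x|$ is a Lipschitz light map from $G$ to $\RR$.
\end{proposition}
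\begin{proof}
The level function is $1$-Lipschitz. Let $W\subseteq[a,a+r]$, and let $E$ be an $r$-component of the preimage of $W$. If $r<1$, then $E$ is a single vertex, so assume that $r\geq1$.

Put $c=a-r$, and let $\Sigma$ be the subgraph induced by the vertices with $c\leq|x|\leq c+3r$. Two points of $E$ at distance at most $r$ are joined by a path in $\Sigma$. Hence $E$ lies in one component of $\Sigma$. We show that the components of $\Sigma$ have diameter at most $27r$ in $G$.

If $c\leq6r$, then all of $\Sigma$ lies within distance $9r$ of $o$, and the claim follows.

If $c>6r$, then the levels of $\Sigma$ lie in $[c,3c/2]$. This interval meets at most two blocks. Indeed, if it met both $B_{j-1}$ and $B_{j+1}$, we would have $m_j<3c/2\leq 3m_{j-1}/2$, contrary to \eqref{eq:fast}. So $\Sigma$ contains at most two types of rungs.

For $x\in\Sigma$, let $\alpha(x)$ be the ancestor of $x$ on the first level of $\Sigma$. The map $\alpha$ is constant along tree edges, and $\alpha(\sigma_ix)=\sigma_i\alpha(x)$. Therefore $\alpha$ takes at most four values on a component of $\Sigma$. Each fiber of $\alpha$ is a subtree of diameter at most $6r$. A connected union of at most four such subtrees has diameter at most $24r+3\leq27r$.
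\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i), (ii) and (iii) are Proposition \ref{prop:rho}, Corollary \ref{cor:liouville} and Corollary \ref{cor:sep}. By Proposition \ref{prop:light}, the Lipschitz dimension of $G$ is at most $1$. The Nagata dimension of $G$ is positive and is at most the Lipschitz dimension, so both are equal to $1$.
\end{proof}

\begin{remark}\label{rmk:cubic}
There is also a counterexample of maximum degree $3$. Take $b=2$, and replace each vertex $x\neq o$ by an edge $x^-x^+$. Attach the edge to the parent and the rung at $x^-$, and attach the edges to the children at $x^+$. The new graph has bounded degree and is quasi-isometric to $G$, so it is non-amenable. Proposition \ref{prop:partition} holds with the same proof.

The Liouville property is not a quasi-isometry invariant, so it must be checked again. The coefficients $a_m^\pm$ of a harmonic function now satisfy
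$$3a_m^-=a_{m-1}^++a_m^++\varepsilon_ma_m^-\qquad\text{and}\qquad 3a_m^+=a_m^-+2a_{m+1}^-.$$
For $S=\emptyset$, these equations and harmonicity at $o$ show that all the means are equal. For $S\neq\emptyset$, we have $a_{\mu-1}^+=0$. If $a_\mu^-=0$, all later coefficients vanish. If $a_\mu^->0$, the sequence $a_\mu^-,a_\mu^+,a_{\mu+1}^-,\dots$ is increasing, and $a_m^+\geq3a_m^-$ whenever $\varepsilon_m=-1$. As before, it follows that non-negative harmonic functions are constant.
\end{remark}

\section{Excluded minors}\label{sec:minors}

In this section, $G$ denotes any connected Liouville graph with $\rho(G)<1$ and with degrees at most $\Delta$, where $\Delta\geq2$. We work with the \emph{lazy} random walk, whose transition operator is $Q=(I+P)/2$. Put $\lambda=(1+\rho(G))/2<1$. Since $Q$ has norm at most $\lambda$ on $\ell^2(\deg)$,
\begin{equation}\label{eq:kernel}
Q^n(x,y)\leq\sqrt\Delta\,\lambda^n\qquad\text{for all } x,y \text{ and } n.
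\end{equation}

\subsection{Two lemmas on random walks}
The Liouville property lets us force two walks to meet. This is a standard consequence of the zero-two law \cite{Derriennic}, and we include the short argument.

\begin{lemma}\label{lem:meet}
For all vertices $x,y$ and all $\epsilon>0$, lazy walks started at $x$ and at $y$ can be coupled so that their traces intersect with probability at least $1-\epsilon$.
\end{lemma}
\begin{proof}
It suffices to find $n$ with $\sum_z|Q^n(x,z)-Q^n(y,z)|<\epsilon$. We can then couple the positions at time $n$ so that they agree with probability at least $1-\epsilon$, and sample the two walks given these positions.

Suppose that there is no such $n$. Then there are functions $g_n$ with $|g_n|\leq1$ such that $h_n=Q^ng_n$ satisfies $h_n(x)-h_n(y)\geq\epsilon$. Write $Q^n=\sum_k\beta_n(k)P^k$, where $\beta_n(k)=2^{-n}\binom nk$. Then
$$\|Qh_n-h_n\|_\infty\leq\sum_k|\beta_{n+1}(k)-\beta_n(k)|=\max_k\beta_n(k)\longrightarrow0.$$
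A pointwise limit of a subsequence of $(h_n)$ is therefore a bounded harmonic function $h$ with $h(x)-h(y)\geq\epsilon$. This contradicts the Liouville property.
\end{proof}

The spectral gap, on the other hand, keeps independent walks apart.

\begin{lemma}\label{lem:apart}
Fix $K\in\NN$. There are numbers $\eta(L)$, tending to $0$ as $L\to\infty$, with the following property. If $X$ and $Y$ are independent lazy walks started at any two vertices, possibly equal, then
$$\prob\big(d(X_k,Y_l)<K\text{ for some } k,l\geq0 \text{ with }\max\{k,l\}\geq L\big)\leq\eta(L).$$
\end{lemma}
\begin{proof}
An open ball of radius $K$ contains at most $\Delta^K$ vertices. Condition on the walk that is evaluated at the smaller time, and apply \eqref{eq:kernel} to the other. This gives
$$\prob\big(d(X_k,Y_l)<K\big)\leq\Delta^{K+1}\lambda^{\max\{k,l\}}.$$
We may therefore take $\eta(L)=\Delta^{K+1}\sum_{n\geq L}(2n+1)\lambda^n$.
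\end{proof}

\subsection{Building the minor}

\begin{proof}[Proof of Theorem \ref{thm:minor}]
It is enough to treat a complete graph $H$ with $q\geq1$ edges. Fix $K$, a vertex $o$ of $G$, and a large integer $L$. Assign to the edges $e$ of $H$ distinct times $t_e\in\{L,2L,\dots,qL\}$.

For each vertex $v$ of $H$, let $X^v$ be a lazy walk from $o$, these walks being independent. Put
$$A_v=\{X^v_t:L\leq t\leq qL\}.$$
This is a connected set.

Now condition on all the walks $X^v$. Independently for each edge $e=vw$, take lazy walks $Y^{e,v}$ and $Y^{e,w}$, started at $X^v_{t_e}$ and $X^w_{t_e}$, and coupled as in Lemma \ref{lem:meet} with $\epsilon=1/(2q)$. Let $C_e$ be the union of their traces. With probability at least $1/2$, every $C_e$ is connected. Note that $C_e$ meets both $A_v$ and $A_w$.

Let $Z^{e,v}$ be the process that follows $X^v$ until time $t_e$ and then follows $Y^{e,v}$. We will use two features of the construction. Given all the walks $X^u$, the law of $Y^{e,v}$ depends only on its starting point $X^v_{t_e}$. Moreover, $Y^{e,v}$ and $Y^{f,w}$ are conditionally independent when $e\neq f$. It follows that each of the following is a pair of independent lazy walks from $o$:
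\begin{enumerate}[(a)]
\item $X^v$ and $X^w$, for $v\neq w$;
\item $Z^{e,v}$ and $X^u$, for $u\notin e$;
\item $Z^{e,v}$ and $Z^{f,w}$, for $e\neq f$ and $v\neq w$.
\end{enumerate}
The sets $A_v$ and $C_e$ involve these walks only at times at least $L$. By Lemma \ref{lem:apart}, for each such pair, the corresponding parts of the traces come within distance less than $K$ with probability at most $\eta(L)$.

It remains to compare $Y^{e,v}$ and $Y^{f,v}$, where $e$ and $f$ are distinct edges at $v$. Say that $t_e<t_f$. Given $X^v$ up to time $t_e$, the processes
$$(Z^{e,v}_{t_e+k})_{k\geq0}\qquad\text{and}\qquad(Z^{f,v}_{t_e+l})_{l\geq0}$$
are independent lazy walks from the same vertex. The trace of $Y^{f,v}$ corresponds to the times $l\geq t_f-t_e\geq L$. By Lemma \ref{lem:apart} again, the traces of $Y^{e,v}$ and $Y^{f,v}$ come within distance less than $K$ with probability at most $\eta(L)$.

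The number of pairs considered depends only on $H$. If $L$ is large enough, then with positive probability every $C_e$ is connected, and any two of the sets $A_v$, $C_e$ are at distance at least $K$, except for the pairs $A_v,C_e$ with $v\in e$. On this event, let $P_e$ be a shortest path in $C_e$ from $A_v$ to $A_w$, where $e=vw$. The sets $A_v$ and the paths $P_e$ satisfy Definition \ref{def:fat}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:minorfree}
Let $G'$ be a connected graph of bounded degree with $\rho(G')<1$. If $G'$ is quasi-isometric to a graph that excludes some finite graph as a minor, then $G'$ has a non-constant bounded harmonic function.
\end{corollary}
\begin{proof}
For a finite graph $H$, the property of containing $H$ as a $K$-fat minor for every $K$ is invariant under quasi-isometries of connected graphs \cite{GP}. The corollary thus follows from Theorem \ref{thm:minor}.
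\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answer}]
If $\varphi$ is unbounded, then Theorem \ref{thm:main} shows that (i) fails.

Suppose that $\varphi$ is bounded, and consider a graph as in (i). By \cite[Lemma 2.3]{BST}, a bounded separation profile implies that the finite subgraphs have uniformly bounded treewidth. The graph therefore excludes some complete graph as a minor. By Theorem \ref{thm:minor}, it is not Liouville.
\end{proof}

Our proof of Theorem \ref{thm:minor} uses the spectral gap in Lemma \ref{lem:apart}, whereas the planar theorem of \cite{BS} needs only transience. We do not address whether the two can be combined.

\begin{question}
Does Theorem \ref{thm:minor} remain true if the hypothesis $\rho(G)<1$ is replaced by transience?
\end{question}

\end{document}
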